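# Colorful vortex lattices as exact ground states of rotating three-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a rotating three-component condensate with intra-component coupling $g$ and inter-component coupling $g'=\delta g$. We prove that the ordered triangular "colorful" vortex lattice is the exact bulk ground state of the full Gross-Pitaevskii energy for every $0<\delta<1$, and that it is unique up to symmetries. The only condition on the parameters is that the chemical potential lies in a fixed interval above the lowest Landau level. This interval is independent of $\delta$ and of the size of the system. All Landau levels are kept, and the competing states may have arbitrarily many vortices per cell. We also classify the ground states for $-1/2<\delta\le0$ and at the $U(3)$ point $\delta=1$, and show that the colorful phase ends at $\delta=1$.

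## I. Introduction

A multi-component superfluid responds to rotation by forming vortices in each component. Their arrangement must balance the repulsion within a component against the repulsion between components. For two components this competition gives several lattice shapes. They were found by Mueller and Ho [1], and their selection among lattices in the lowest Landau level (LLL) was proved by Luo and Wei [2].

Three components behave differently. Cipriani and Nitta [3], motivated by color superconductors, found numerically that three interlaced triangular lattices persist at all the couplings $0<\delta<1$ that they examined. The same pattern occurs in variational studies of spin-1 gases at the $SU(3)$ point [4], and is related to hexagonal skyrmion crystals [5].

There has been much recent progress for one component. OpenAI [6] constructed the sharp Fourier certificates of the Cohn-Kumar method [7] in the plane. Di Fratta and Slastikov [8] and Cheng [9] used them to show that the triangular lattice minimizes the quartic energy in the LLL. Cheng also classified equality and proved stability on each fixed torus. Asymptotic results for the trapped one-component gas are given in [10].

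The purpose of this paper is to prove the finding of [3] as an exact statement about the Gross-Pitaevskii energy at nonzero coupling. An LLL inequality is not enough for this. A large lattice has arbitrarily soft modes, so a small admixture of higher Landau levels could in principle distort it or create defects. Further modes soften as $\delta\to0$ and as $\delta\to1$. We show that the correction from higher levels, relative to that of the crystal, is bounded by a small multiple of the LLL excess energy, uniformly in the volume and in $\delta$.

Our starting identity is a multi-component version of the one in [8,9]. Eisenstein integers were used for the periodic one-component equality case in [9]. Combining local coercivity with a cancellation of linear terms is a familiar strategy in crystallization [11]. Apart from standard facts, our only input is the computer-assisted certificate of [6].

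## II. Gross-Pitaevskii energy functional

We take the symmetric functional of [3] in the bulk. Thus the residual trap $(1-\Omega^2)r^2/2$ is absorbed into a constant local chemical potential $\mu>\Omega$. Put
$$\varepsilon=\frac{\mu-\Omega}{2\Omega}.$$
Measure lengths in units of $\sqrt{\pi/\Omega}$ and densities in units of $(\mu-\Omega)/g$. In units of $(\mu-\Omega)^2/g$, the energy per area is
$$\mathcal E(\Psi)=\big\langle\varepsilon^{-1}\bar\Psi\cdot H\Psi+F_\delta(\Psi)\big\rangle,\qquad F_\delta=-|\Psi|^2+\frac{1-\delta}2\sum_i|\Psi_i|^4+\frac\delta2|\Psi|^4. \tag{1}$$
Here $\langle\cdot\rangle$ is the spatial mean, $D=\nabla-i\pi(-x_2,x_1)$, and $H=(-D^2-2\pi)/4\pi$ has spectrum $0,1,2,\dots$

Identify $\mathbb R^2$ with $\mathbb C$ and write $a\wedge b=\operatorname{Im}\bar ab$. Our Fourier transform is $\hat h(k)=\int h(x)e^{2\pi ik\wedge x}dx$. An *LLL field* is $e^{-\pi|x|^2/2}$ times an entire function, and is always assumed to grow at most polynomially. The LLL projection $\Pi$ has kernel $e^{-\pi|x-y|^2/2+i\pi y\wedge x}$. The magnetic translations $T_au(x)=e^{i\pi a\wedge x}u(x-a)$ satisfy
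$$T_aT_b=e^{i\pi a\wedge b}T_{a+b},\qquad \Pi e^{2\pi ik\wedge x}\Pi=e^{-\pi|k|^2/2}T_k\Pi. \tag{2}$$
A state is *periodic* if each component is an eigenfunction of all $T_p$, with $p$ in a common lattice of integer cell area. A *ground state* minimizes (1) for a given lattice and given eigenvalues. Ground states exist by the direct method.

Let $c=2/\sqrt3$, $\omega=e^{2\pi i/3}$ and $\Lambda=\sqrt c\,\mathbb Z[\omega]$. Let $\psi$ be Abrikosov's LLL field, with simple zeros on $\Lambda$ and $\langle|\psi|^2\rangle=1$. We use crystals with $N=1$ and $N=3$ components:

- For $N=1$: $L=\Gamma=\Lambda$ and $m=\psi$.
- For $N=3$: $L=i\sqrt3\Lambda$, $\Gamma=\Lambda/(i\sqrt3)$ and $m=(\psi,T_{\gamma_0}\psi,T_{-\gamma_0}\psi)$, where $\gamma_0=\sqrt c/(i\sqrt3)$.

The lattices $L$ and $\Gamma$ are dual under $\wedge$, with cell areas $N$ and $1/N$. The functions
$$q(k)=|k|^2/(cN),\qquad \tilde q(k)=N|k|^2/c$$
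are integers on $L$ and on $\Gamma$, respectively. Put $\theta_N=\sum_{k\in L}e^{-\pi|k|^2}$, so that $\theta_1=1.1595\ldots$ and $\theta_3=1.0001\ldots$

For $\gamma\in\Gamma$ we have $T_\gamma m=W_\gamma m$. Here $W_\gamma$ is a monomial unitary matrix (a permutation with phases), equal to $\pm I$ if $\gamma\in L$. Rotation by $\pi/3$ also acts on $m$ by such a matrix. Moreover $\langle\bar m_im_j\rangle=I_{ij}$ and $\langle|m|^4\rangle=N^2\theta_N$.

Each joint eigenspace of the $T_\lambda$, $\lambda\in\Lambda$, in the LLL is spanned by one translate $T_a\psi$. Hence the joint eigenspaces of the operators $W_\gamma^{-1}T_\gamma$, $\gamma\in\Gamma$, are also one-dimensional.

Let $M_N$ be the orbit of $m$ under magnetic translations, rotations and $U(N)$. Let $M_c\subset M_3$ be the orbit when only monomial matrices are allowed. These orbits are compact manifolds.

Let $\eta$ be the tangent vector at $m$ generated by $X\in\mathfrak u(N)$, by a translation $a$, or by rotation. Since $\bar m\cdot Dm$ is periodic with mean zero, the part of $\bar m\cdot\eta$ at frequency zero is, respectively,
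$$\operatorname{tr}X,\qquad 2\pi iN\,a\wedge x,\qquad i\pi N|x|^2. \tag{3}$$
All its other frequencies lie in $\Gamma$. In particular $\dim M_N=N^2+3$, and the bounded tangent vectors are exactly the $Xm$.

## III. Vortex lattices

**Theorem.** *There is $\varepsilon_0>0$ such that, for all $0<\varepsilon\le\varepsilon_0$ and $-1/2<\delta\le1$, the energy (1) attains its infimum $e_*$ over all periodic states of all periods. Up to translations, rotations, and phases and permutations of the components, the minimizers are as follows.*

1. *For $-1/2<\delta<0$, the three components are the same triangular crystal, so the vortices are integer.*
2. *For $\delta=0$, they are three independently placed triangular crystals.*
3. *For $0<\delta<1$, there is one minimizer $\Psi^*$. Its components have simple vortices exactly on $\Lambda$, $\Lambda+\gamma_0$ and $\Lambda-\gamma_0$, which together form the triangular lattice $\Gamma$.*
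4. *For $\delta=1$, the minimizers are $U\Psi^*$ with $U\in U(3)$, where $\Psi^*$ is a crystal as in item 3.*

*For $0\le\delta\le1$, put $\beta=(1-\delta)\theta_1+3\delta\theta_3$. Then $\Psi^*=m/\sqrt\beta+O(\varepsilon)$ and $e_*=-3/(2\beta)+O(\varepsilon)$.*

*For $0<\delta<1$, every ground state $\Psi$ on every torus satisfies*
$$\Big\langle\min_{\Phi}\ \sup_{|y-x|\le1}|\Psi(y)-\Phi(y)|^2\Big\rangle\le\frac{C\,(\mathcal E(\Psi)-e_*)}{\delta(1-\delta)}, \tag{4}$$
*where $\Phi$ ranges over the symmetric images of $\Psi^*$ and $C$ is an absolute constant.*

Sections A–D concern LLL fields. Section E restores the higher levels, and Sec. F treats $\delta<0$ and $\delta>1$.

### A. The excess energy in the lowest Landau level

**Lemma 1.** *For $N=1,3$ there is a real radial Schwartz function $f$ with $f\le e^{-\pi|k|^2}$ and $\hat f\ge0$, where equality holds on $L\setminus\{0\}$ and on $\Gamma\setminus\{0\}$, respectively. Moreover, there are a radius $R_0$ and a positive Gaussian $w_0$ such that*
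$$e^{-\pi|k|^2}-f\ge w_0\sin^2\pi q,\qquad \hat f\ge w_0\sin^2\pi\tilde q\qquad(|k|>R_0).$$

*Proof.* The first statement is the theorem on sharp Gaussian minorants in [6], for $e^{-\pi\alpha|x|^2}$ with $\alpha=N$ and $k=\sqrt N x$. The second follows from the form of that minorant, given in Sec. 3 of [6]. (For $\alpha=1$, compare Proposition 4.3 of [9].)

Put $s=|x|^2/c$, $h=0.34$ and $h'=0.54$. Up to a common positive constant, the Gaussian minus the minorant is $e^{-\pi hs}(G-J_1)$, and the transform of the minorant is $e^{-\pi hs}J_2$. Here $G$ is a decaying exponential, and
$$J_i=e^{\pi hs}(U_i+\hat U_{3-i}),\qquad U_i=e^{-\pi h's}A_i(s)+e^{-\pi hs}\big[(-1)^i\tfrac3{500}P(s)+B_i(s)\big].$$
The ingredients have the following properties.

- $P$ and $A_i$ are trigonometric polynomials, and $B_i$ is a Fourier integral with integrable density. All are composed of $e^{i\pi ts}$ with $|t|\le5/6$.
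- $P\ge0$, and its zeros form a periodic set $\mathcal N\subset\mathbb Z$. They all have order exactly two.
- $G-J_1$ and $J_2$ vanish to second order at the positive points of $\mathcal N$.

The planar transform of $e^{-\pi(a-it)s}$ is a multiple of $e^{-4\pi s/(3(a-it))}$. For $a=h$ or $h'$ and $|t|\le5/6$, we have $4a/(3(a^2+t^2))>0.55>h$. Hence $e^{\pi hs}\hat U_i$ decays exponentially, together with its derivatives. Also $B_i''\to0$ by the Riemann-Lebesgue lemma.

Therefore $(G-J_1-\frac3{500}P)''$ and $(J_2-\frac3{500}P)''$ tend to zero as $s\to\infty$. Since $P\ge C^{-1}\operatorname{dist}(s,\mathcal N)^2$, Taylor's formula at the nearest point of $\mathcal N$ gives the same kind of lower bound for $G-J_1$ and $J_2$ at large $s$. Finally, $\sin^2\pi s\le\pi^2\operatorname{dist}(s,\mathcal N)^2$. ∎

Poisson summation gives $\theta_N=1-f(0)+\hat f(0)/N$. Since $f(0)=\int\hat f\ge0$, it follows that $\hat f(0)>0$.

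For an $N$-component LLL field $u$, set $\rho_{ij}=\bar u_iu_j$ and
$$V_{ij}(k)=(u_i,T_ku_j)=e^{\pi|k|^2/2}\hat\rho_{ij}(k),\qquad V=\sum_iV_{ii},$$
where $(\cdot,\cdot)$ is the $L^2$ pairing. Under the Bargmann transform these are ambiguity functions of tempered distributions, so they are tempered [12]. Define
$$S(K,p)=V(K+\tfrac p2)\overline{V(K-\tfrac p2)},\qquad \tilde S(K,p)=\sum_{ij}V_{ij}(K+\tfrac p2)\overline{V_{ij}(K-\tfrac p2)}.$$
These are related by a form of Sussman's identity [12]:
$$\int S(K,p)\,e^{2\pi i\zeta\wedge K}\,dK=\tilde S(\zeta,p). \tag{5}$$

To check (5), take $u$ rapidly decreasing and let $\varrho=\sum_i|u_i)(u_i|$. Use
$$T_{\pm K+p/2}=T_{p/4}T_{\pm K}T_{p/4},\qquad e^{2\pi i\zeta\wedge K}T_K=T_\zeta T_KT_{-\zeta},$$
and $\int\operatorname{Tr}(AT_K)\operatorname{Tr}(BT_{-K})\,dK=\operatorname{Tr}AB$. The left side of (5) becomes $\operatorname{Tr}(\varrho T_{\zeta+p/2}\varrho T_{-\zeta+p/2})$, which is $\tilde S$. The general case follows by continuity.

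For periodic $u$, the distributions $V_{ij}$ and $V$ are sums of point masses $v_{ij}(k)$ and $v(k)$. The part of (5) at $p=0$ reads
$$\sum_k\phi(k)|v(k)|^2=\sum_k\hat\phi(k)\sum_{ij}|v_{ij}(k)|^2 \tag{6}$$
for radial Schwartz $\phi$.

Define the *excess*
$$\mathcal D_N(u)=\langle|u|^4\rangle-2N\theta_N\langle|u|^2\rangle+N^2\theta_N .$$
Let $n=\langle|u|^2\rangle$. Parseval's identity gives $\langle|u|^4\rangle=\sum_k e^{-\pi|k|^2}|v(k)|^2$. Applying (6) to $f$, we obtain
$$\begin{aligned}\mathcal D_N={}&\theta_N(n-N)^2+\hat f(0)\sum_{ij}\big|v_{ij}(0)-\tfrac nNI_{ij}\big|^2\\&+\sum_{k\ne0}\Big[(e^{-\pi|k|^2}-f)|v|^2+\hat f\sum_{ij}|v_{ij}|^2\Big]\ge0.\end{aligned} \tag{7}$$

We turn (7) into local information. Fix $r_0>0$ so that $\hat f>0$ for $|k|\le r_0$. A *test* of $u$ is a function obtained by applying one of the following Fourier multipliers:

- $\chi\sin\pi q$ to $|u|^2$, with $\chi\in C_c^\infty(|k|>R_0)$;
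- $\chi\sin\pi\tilde q$ to $\rho_{ij}-I_{ij}$, with the same $\chi$;
- $\chi$ to $\rho_{ij}-I_{ij}$, with $\chi\in C_c^\infty(|k|<r_0)$.

By (7) and Lemma 1, each test $\tau$ satisfies
$$\langle|\tau|^2\rangle\le C_\tau\mathcal D_N(u). \tag{8}$$
All tests vanish on $M_N$.

For $M_c$ we use $\mathcal D_c(u)=\mathcal D_3(u)+\sum_i\mathcal D_1(u_i)$. Its tests are those of $u$ with $N=3$, together with those of each $u_i$ with $N=1$.

### B. States without excess

The next lemma assumes no periodicity. It therefore also excludes isolated defects and grain boundaries of zero cost.

**Lemma 2.** *A bounded LLL field whose tests all vanish belongs to $M_N$.*

*Proof.* Let $\Sigma=\operatorname{supp}V$ and $\sigma=i\sqrt3N$. Then $0\in\Sigma$, and $q$ is an integer on $\Sigma\cap\{|k|>R_0\}$. Also $(e^{2\pi i\tilde q}-1)V_{ij}=0$ for $|k|>R_0$.

*Step 1: a shear symmetry.* We have $\tilde q(\zeta+\frac p2)-\tilde q(\zeta-\frac p2)=\zeta\wedge\sigma p$. Hence $(e^{2\pi i\zeta\wedge\sigma p}-1)\tilde S$ is supported in $|\zeta|\le R_0+|p|/2$. By (5), the distribution
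$$S(K-\sigma p,p)-S(K,p)$$
is therefore real analytic in $K$ after smearing in $p$.

Given $p_0$, choose a distant $K_0$ such that neither $K_0+p_0/2$ nor $K_0-\sigma p_0+p_0/2$ lies in $\Sigma$. The difference above vanishes near $(K_0,p_0)$. By analyticity it vanishes for all $K$ and all $p$ near $p_0$. Thus $S$ is invariant under the shear.

The support of $S$ corresponds to $\Sigma\times\Sigma$. Consequently
$$k'+j\sigma(k-k')\in\Sigma\qquad(k,k'\in\Sigma,\ j\in\mathbb Z).$$
For $k\ne k'$, the quadratic polynomial $j\mapsto q(k'+j\sigma(k-k'))$ takes integer values for large $|j|$, and hence for all $j$. The values at $j=0,\pm1$ give
$$q(k')\in\mathbb Z,\qquad 6N^2q(k-k')\in\mathbb Z,\qquad \frac{4\operatorname{Re}\,[\bar k'\sigma(k-k')]}{cN}\in\mathbb Z. \tag{9}$$

*Step 2: periodicity.* By (9), the inner products of points of $\Sigma$ are integer multiples of a fixed number. So $\Sigma$ lies in a lattice, and the bounded function $|u|^2$ is periodic.

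The third test gives $\langle\rho_{ij}\rangle=I_{ij}$, so the components of $u$ are independent. If $a$ is a period of $|u|^2$, polarizing the identity $|T_au|^2=|u|^2$ gives $T_au=U_au$ with $U_a$ unitary. This is Calabi's argument [13].

Taking determinants in the commutation relation (2) shows that $N\,a\wedge a'\in\mathbb Z$ for any two periods. Hence the $U_a$ commute on a sublattice. After a unitary change of components, $u$ is periodic and (6) applies.

*Step 3: the first shell is occupied.* Suppose that no point of $\Sigma$ has $q=1$. Apply (6) to $\phi*\phi$, where $\phi$ is real, radial and supported in the disc $|k|^2<cN/2$. Only $k=0$ contributes on the left, so
$$N^2\int\phi^2\ge N\Big(\int\phi\Big)^2.$$
Letting $\phi$ approach the indicator of the disc bounds its area by $N$. But the area is $\pi N/\sqrt3>N$. So there is $k_1\in\Sigma$ with $q(k_1)=1$.

*Step 4: the lattice.* For $k\in\Sigma$ put $z=k/k_1$. By (9), the numbers $|z|^2$, $12N^2\operatorname{Re}z$ and $4\sqrt3N\operatorname{Im}z$ are integers. Hence $108z\in\mathbb Z[\omega]$.

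There is only one prime of $\mathbb Z[\omega]$ above $2$ and only one above $3$. The integrality of $|z|^2$ therefore forces $z\in\mathbb Z[\omega]$. After a rotation, $\Sigma\subset L$.

Now $|u|^2$ is $\Gamma$-periodic, so the span of the $u_i$ is invariant under $T_\gamma$ for $\gamma\in\Gamma$. It contains a joint eigenvector $T_a\psi$ of the $T_\lambda$, $\lambda\in\Lambda$, and therefore all components of $T_am$. Both families are orthonormal in the mean. Thus $u=UT_am$ with $U$ unitary. ∎

**Lemma 3.** *If the tests, linearized at $m$, vanish on an LLL field $\eta$, then $\eta$ is tangent to $M_N$ at $m$.*

*Proof.* Put $Z(k)=\sum_i(m_i,T_k\eta_i)$ and $Z^*(k)=\overline{Z(-k)}$. The distribution $Z$ determines $\bar m\cdot\eta$, and by polarization it determines $\eta$. For $\lambda\in L$ we have $Z(k-\lambda)=\pm e^{i\pi\lambda\wedge k}Z(k)$.

The linearization of $V_{ij}$ is $\dot V_{ij}=(m_i,T_k\eta_j)+(\eta_i,T_km_j)$. For $\gamma\in\Gamma$, equation (2) gives
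$$\sum_{ij}\overline{(W_\gamma)_{ji}}\,\dot V_{ij}(k+\gamma)=e^{-i\pi\gamma\wedge k}Z_\gamma(k),\qquad Z_\gamma=Z+e^{2\pi i\gamma\wedge k}Z^*.$$
Thus $Z_\gamma=0$ near $k=-\gamma$. Also $\sin\pi\tilde q(k+\gamma)\,Z_\gamma=0$ wherever $|k+\gamma|>R_0$. We examine $Z$ near each point $k_0$.

*Case $k_0\notin\Gamma$.* The set $\Gamma_0=\{\gamma\in\Gamma:\tilde q(k_0+\gamma)\in\mathbb Z\}$ is empty or a coset of a subgroup. It is not all of $\Gamma$, because $0<\tilde q(k_0+\gamma)\le1/3$ for some $\gamma$.

The nontrivial character $\gamma\mapsto e^{2\pi i\gamma\wedge k_0}$ takes at least two values on the distant points of $\Gamma\setminus\Gamma_0$. Otherwise two proper cosets would cover all but finitely many points of $\Gamma$, and both would have index two. Then $2k_0\in L\subset\Gamma$, so $4\tilde q(k_0+\gamma)$ would always be odd. This would make $\Gamma_0$ empty, a contradiction.

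We thus have two independent equations $Z_\gamma=0$, and $Z=0$ near $k_0$.

*Case $k_0\in\Gamma$.* Write $k=k_0+\kappa$. The equation $Z_{-k_0}=0$ gives $Z^*=-e^{2\pi ik_0\wedge k}Z$ near $k_0$. For all large $\nu\in\Gamma$ it follows that
$$(2\nu\cdot\kappa+|\kappa|^2)\,(1-e^{2\pi i\nu\wedge k})\,Z=0\quad\text{near }k_0.$$

If $k_0\notin L$, choose two independent large $\nu$ with $e^{2\pi i\nu\wedge k_0}\ne1$. Then $Z$ is a point mass at $k_0$. The relation with $Z^*$ ties it to the mass at $-k_0$. These classes of $\Gamma/L$ therefore carry at most $N^2-1$ real parameters.

If $k_0\in L$, we may take $k_0=0$. Using $\pm\nu$ gives $(\nu\cdot\kappa)(\nu\wedge\kappa)Z=0$. Using also $\omega\nu$ gives $\kappa_1\kappa_2Z=(\kappa_1^2-\kappa_2^2)Z=0$. So, near $0$, $Z$ is the transform of a combination of $1,x_1,x_2,|x|^2$. The relation $Z^*=-Z$ leaves four real parameters.

The solution space thus has dimension at most $N^2+3$. It contains the tangent space, which has that dimension. ∎

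Both lemmas also hold for $M_c$. If all its tests vanish on $u$, then $u=Um$ after a translation and a rotation, and each $u_i$ lies in $M_1$. The period lattice of $|u_i|^2$ is a triangular lattice of unit area containing $L$, and the only such lattice is $\Lambda$. So $u_i$ is an eigenvector of the $T_\lambda$, $\lambda\in\Lambda$. Hence it is proportional to one $m_j$, and $U$ is monomial.

In the linearized problem, subtracting a common translation and rotation leaves $\eta=Xm$. Each $\eta_i$ is then a bounded tangent vector to $M_1$ at $m_i$. Hence $X$ is diagonal.

### C. The excess controls the local distance to a crystal

From now on $(M,\mathcal D)$ is one of $(M_1,\mathcal D_1)$, $(M_3,\mathcal D_3)$ and $(M_c,\mathcal D_c)$. Fix a bound $B>\sup|m|$ and put
$$\|\eta\|_x=\sup_y(1+|y-x|)^{-5}|\eta(y)|.$$
By unique continuation, restriction to a disc embeds the compact manifold $M$. Each symmetry generator raises the growth of a crystal by at most two powers of the distance. Hence, for $m',m''\in M$ and $d=\sup_{|y-x|\le1/2}|m'-m''|$,
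$$|m'-m''|(y)\le Cd\,(1+|y-x|)^2,\qquad \inf_{\eta\in T_{m'}M}\|m''-m'-\eta\|_x\le Cd^2. \tag{10}$$

**Lemma 4.** *For each periodic LLL field with $|u|\le B$, there is a measurable choice of crystals $m_x\in M$, compatible with the periods of $u$, such that $b(x)=\|u-m_x\|_x$ satisfies $\langle b^2\rangle\le C\mathcal D(u)$. The constant depends only on $B$.*

*Proof.* Let $m_x$ minimize the supremum of $|u-m_x|$ over the unit disc at $x$. Call the minimum $a(x)$. Join $x$ to $y$ along the grid $x+\frac12\mathbb Z^2$, and apply (10) to neighboring discs. This gives
$$b(x)\le C\sum_{j\in\mathbb Z^2/2}(1+|j|)^{-3}a(x+j),\qquad\text{so}\qquad \langle b^2\rangle\le C\langle a^2\rangle.$$

It remains to bound $\langle a^2\rangle$. Choose a countable family of tests $\tau_l$ whose cutoffs cover the regions listed in Sec. A. By (8), there are weights $c_l>0$ such that $\Delta=\sum_lc_l|\tau_l|^2$ satisfies $\langle\Delta\rangle\le\mathcal D$.

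Suppose that a sequence $u^n$ has $n\mathcal D(u^n)<\langle a^2\rangle$. Comparing means, we find for each $n$ a point, which we translate to $0$, where
$$b(0)^2+n\int(1+|y|)^{-3}\Delta(y)\,dy<C'a(0)^2. \tag{11}$$
Write $a_n=a(0)>0$, let $m^n$ be the crystal chosen at $0$, and put $\eta^n=(u^n-m^n)/a_n$. By (11), $|\eta^n(y)|\le C(1+|y|)^5$. Along a subsequence, the LLL fields $u^n$, $m^n$ and $\eta^n$ converge locally uniformly to limits $u$, $m^\infty$ and $\eta$.

By (11), every $\tau_l(u^n)$ is $o(a_n)$ in $L^2_{\rm loc}$. Lemma 2 gives $u\in M$. Hence $a_n\to0$ and $u=m^\infty$.

The tests vanish on $m^n$. Dividing them by $a_n$ and passing to the limit shows that $\eta$ solves the linearized equations at $m^\infty$. By Lemma 3, $\eta$ is tangent to $M$. Moving $m^n$ along $M$ by $a_n\eta$ then approximates $u^n$ on the unit disc to within $o(a_n)$. This contradicts the definition of $a_n$. ∎

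### D. Symmetric perturbations have no linear term

Consider a map that assigns a real continuous function $r[u](x)$ to each LLL field with $|u|\le B$. We call it *short-ranged* if it is $C^2$ and its derivatives satisfy
$$|r^{(j)}[u](\eta_1,\dots,\eta_j)(x)|\le A\prod_{l\le j}\sup_ye^{-|y-x|}|\eta_l(y)|\qquad(j=0,1,2). \tag{12}$$
We call it *symmetric* if it transforms as a scalar density under the group that defines $M$.

**Lemma 5.** *If $r$ is short-ranged and symmetric, there is a real number $\kappa$ such that every periodic LLL field with $|u|\le B$ satisfies*
$$\big|\langle r[u]\rangle-\langle r[m]\rangle-\kappa(\langle|u|^2\rangle-N)\big|\le CA\,\mathcal D(u).$$
*The constant $C$ depends only on $B$.*

*Proof.* Take $A=1$. Subtract a constant and a multiple of $|u|^2-N$ from $r$, so that $\langle r[m]\rangle=\langle r'[m]m\rangle=0$. We must show that $|\langle r[u]\rangle|\le C\langle b^2\rangle$.

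Let $w$ be a radial Schwartz function with $\hat w(0)=1$ and with $\hat w$ supported in $|k|<1/4$. This disc contains no nonzero point of $\Gamma$. Since $r[m]$ is $\Gamma$-periodic, $w*r$ vanishes identically on $M$. Taylor's formula gives
$$(w*r[u])(x)=\mathcal L_{m_x}(u-m_x)(x)+O(b(x)^2),\qquad \mathcal L_{m'}\eta=w*r'[m']\eta. \tag{13}$$

*Step 1: the form of $\mathcal L_m$.* Write $r'[m]\eta=\operatorname{Re}\ell\eta$, where $\ell\eta=r'[m]\eta-i\,r'[m](i\eta)$ is complex linear. For rapidly decreasing $\eta$, consider the two functionals
$$\eta\mapsto\widehat{\ell\eta}(k),\qquad \eta\mapsto\widehat{\bar m\cdot\eta}(k).$$
Both are multiplied by $e^{2\pi ik\wedge\gamma}$ when $\eta$ is replaced by $W_\gamma^{-1}T_\gamma\eta$. The joint eigenspaces are one-dimensional and the second functional is nonzero, so the first is a multiple of the second.

The ratio is smooth in $k$, with locally uniform bounds on its derivatives. This follows from (12) by evaluating it locally on one fixed $\eta$. Therefore
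$$\mathcal L_m\eta=\operatorname{Re}\,\big[Y*(\bar m\cdot\eta)\big]$$
for a Schwartz kernel $Y$ with the Fourier support of $w$. By approximation, this extends to all $\eta$ of polynomial growth.

*Step 2: $\mathcal L_m$ is a divergence.* The kernel $Y$ is invariant under rotation by $\pi/3$. The operator $\mathcal L_m$ annihilates $m$ and all tangent vectors. By (3),
$$\int Y=0,\qquad\int|x|^2\operatorname{Im}Y=0.$$
Together with the sixfold symmetry, this shows that the transform of $\operatorname{Im}Y$ is $O(|k|^4)$.

Now apply the formula $\hat h(k)=k\cdot\int_0^1\nabla\hat h(tk)\,dt$ to $h=\operatorname{Re}Y$ and $h=\operatorname{Im}Y$, and multiply by a radial cutoff. We obtain $Y=\operatorname{div}\mathbf Y$. Here $\mathbf Y$ is a Schwartz vector kernel with Fourier support in $|k|<1/3$. It is covariant under rotation by $\pi/3$, and $\operatorname{Im}\mathbf Y$ annihilates polynomials of degree at most two.

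For $m'\in M$, rotate $\mathbf Y$ to the orientation of $m'$ and set
$$\mathbf J_{m'}\eta=\operatorname{Re}\,\big[\mathbf Y_{m'}*(\bar m'\cdot\eta)\big].$$
Then $\mathcal L_{m'}=\operatorname{div}\mathbf J_{m'}$. By (3), $\mathbf J_{m'}$ vanishes on $T_{m'}M$.

*Step 3: patching.* Define the bounded periodic vector field $\mathbf J(z)=\mathbf J_{m_z}(u-m_z)(z)$. We have
$$\mathbf J_{m_x}(u-m_x)-\mathbf J_{m_z}(u-m_z)=(\mathbf J_{m_x}-\mathbf J_{m_z})(u-m_z)+\mathbf J_{m_x}(m_z-m_x).$$
On the disc of radius $1/2$ at $z$, the crystals $m_x$ and $m_z$ differ by at most
$$d=C(1+|x-z|)^5\,(b(x)+b(z)).$$
By (10), the first term on the right is $O(d\,b(z))$ at $z$. The second is $O(d^2)$, because $\mathbf J_{m_x}$ annihilates tangent vectors.

Choose a Schwartz function $\chi$ with $\hat\chi=1$ on $|k|\le1/3$. Then
$$\mathcal L_{m_x}(u-m_x)(x)=\int\nabla\chi(x-z)\cdot\mathbf J_{m_x}(u-m_x)(z)\,dz=\operatorname{div}(\chi*\mathbf J)(x)+\text{error}.$$
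The error has mean $O(\langle b^2\rangle)$, and the divergence has mean zero. Equation (13) and Lemma 4 complete the proof. ∎

### E. Higher Landau levels, $0\le\delta\le1$

A ground state is smooth and solves
$$H\Psi=\varepsilon\,(\Psi-G_\delta(\Psi)),\qquad G_\delta(\Psi)_i=\big((1-\delta)|\Psi_i|^2+\delta|\Psi|^2\big)\Psi_i. \tag{14}$$
Note that $\bar\Psi\cdot G_\delta(\Psi)\ge|\Psi|^4/3$.

Let $\mathcal R=H^{-1}(1-\Pi)=\int_0^\infty(e^{-tH}-\Pi)\,dt$. By Mehler's formula, its kernel is bounded by $C(1+|\log|x-y||)e^{-|x-y|^2}$.

**Lemma 6.** *Periodic solutions of (14) are bounded uniformly in the period, in $0<\varepsilon\le1$ and in $0\le\delta\le1$.*

*Proof.* We follow the blow-up method of [14]. At a maximum $Q=\max|\Psi|$, the inequality $\Delta|\Psi|^2\le0$ gives $\varepsilon Q^2\le\frac32+3\varepsilon$.

Suppose that $Q\to\infty$ along a sequence. Translate the maximum to the origin and divide by $Q$. Elliptic estimates give a bounded limit $\Phi$ with
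$$|\Phi(0)|=1,\qquad H\Phi+\lambda G_\delta(\Phi)=0,\qquad \Pi G_\delta(\Phi)=0,$$
where $\lambda=\lim\varepsilon Q^2\ge0$. The last equation comes from applying $\Pi$ to (14).

If $\lambda>0$, test with $\chi^4\Phi$, where $\chi$ is a cutoff on scale $R$. Since $H\ge0$,
$$\lambda\int\chi^4|\Phi|^4\le C\int|\nabla\chi|^2\chi^2|\Phi|^2\le\frac CR\Big(\int\chi^4|\Phi|^4\Big)^{1/2}.$$
Letting $R\to\infty$ gives $\Phi=0$.

If $\lambda=0$, then $\Phi=\Pi\Phi$. With $w=e^{-|x|/R}$, the Gaussian kernel of $\Pi$ and Hölder's inequality give
$$\frac13\int w|\Phi|^4\le\big(G_\delta(\Phi),\,w\Phi-\Pi(w\Phi)\big)\le\frac CR\int w|\Phi|^4.$$
Again $\Phi=0$. Both cases contradict $|\Phi(0)|=1$. ∎

*Elimination of the higher levels.* Fix a large ball of LLL fields in the supremum norm. For $u$ in this ball and small $\varepsilon$, the equation
$$v=\varepsilon\mathcal R\big(u+v-G_\delta(u+v)\big)$$
has a unique solution with $|v|\le1$, by contraction. Write it as $v[u]=\varepsilon\tilde v[u]$. By Lemma 6, every ground state is $\Psi=u+v[u]$, with $u=\Pi\Psi$ uniformly bounded.

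For periodic $u$ and $\Psi=u+v[u]$, we have $\langle\bar v\cdot Hv\rangle=\varepsilon\langle\bar v\cdot(\Psi-G_\delta(\Psi))\rangle$. Hence
$$\mathcal E(\Psi)=\langle F_\delta(u)\rangle+\varepsilon\langle r_\delta[u]\rangle, \tag{15}$$
$$r_\delta[u]=\operatorname{Re}\,\bar{\tilde v}\cdot\big(\Psi-G_\delta(\Psi)\big)+\frac{F_\delta(u+\varepsilon\tilde v)-F_\delta(u)}{\varepsilon}.$$
This density is a polynomial in $u$, $\tilde v$, their conjugates, $\varepsilon$ and $\delta$.

Differentiating the fixed-point equation gives linear equations with operator $1-\varepsilon\mathcal R\,(\text{bounded multiplier})$. For small $\varepsilon$, a Neumann series inverts this operator in each norm $\sup_ye^{-j|y-x|}|\cdot|$ with $j\le2$, uniformly in $x$. Therefore $\tilde v$, $r_\delta$ and their first two $\delta$-derivatives satisfy (12), uniformly in $\varepsilon$ and $\delta$.

*Uniformity in $\delta$.* Linear interpolation with integral remainder gives
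$$r_\delta=(1-\delta)\,r_0+\delta\,r_1+\delta(1-\delta)\,r_\delta^\sharp, \tag{16}$$
where $r_\delta^\sharp$ is an average of $-\frac12\partial_\delta^2r$. Each term is short-ranged and has the symmetry of one of our three manifolds:

- $r_0$ is a sum of three identical one-component densities, each symmetric for $M_1$.
- $r_1$ is symmetric for $M_3$.
- $r_\delta^\sharp$ is symmetric for $M_c$.

*Comparison with the crystal.* Let $m$ be the three-component crystal. For $t\in[\frac18,2]$, the trial state $\sqrt t\,m+v[\sqrt t\,m]$ has energy
$$e(t)=-3t+\tfrac32\beta t^2+O(\varepsilon),$$
with the error bounded in $C^2$. For small $\varepsilon$ we have $e''\ge2$, and $e$ has a unique minimum at $t_*=1/\beta+O(\varepsilon)$. Let $\Psi^*$ be the corresponding state and put $e_*=e(t_*)$.

Now let $\Psi$ be a ground state on any torus, with $\mathcal E(\Psi)\le e_*+\frac1{100}$. Write $\Pi\Psi=\sqrt t\,u$ with $\langle|u|^2\rangle=3$. Then
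$$\langle F_\delta(\sqrt t\,u)\rangle=-3t+\tfrac32\beta t^2+\tfrac12t^2\mathcal S,\qquad \mathcal S=(1-\delta)\sum_i\mathcal D_1(u_i)+\delta\,\mathcal D_3(u)\ge0.$$
By (15) and the energy bound, $|t-1/\beta|\le0.1$. In particular $t\in[\frac18,2]$, and $u$ is uniformly bounded.

Apply Lemma 5 to each term of (16), evaluated at $\sqrt t\,u$. The terms containing $\kappa$ cancel, because $\sum_i\langle|u_i|^2\rangle=3$. Since $\delta(1-\delta)\mathcal D_c\le\mathcal S$, we find
$$\big|\langle r_\delta[\sqrt t\,u]\rangle-\langle r_\delta[\sqrt t\,m]\rangle\big|\le C\mathcal S.$$
The constant is independent of the torus, of $\delta$ and of $\varepsilon$. Choose $\varepsilon_0$ small enough for all the preceding steps, and with $C\varepsilon_0\le1/256$. Then
$$\mathcal E(\Psi)\ge e_*+(t-t_*)^2+\frac{\mathcal S}{256}. \tag{17}$$

Thus no periodic state has energy below $e_*$. A state of energy $e_*$ is a ground state on its own torus, so it has $t=t_*$ and $\mathcal S=0$. Lemma 4 then gives $u\in M_1^3$ for $\delta=0$, $u\in M_c$ for $0<\delta<1$, and $u\in M_3$ for $\delta=1$. The state is recovered as $\sqrt{t_*}u+v[\sqrt{t_*}u]$. This proves the classification in items 2–4.

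Estimate (4) follows from (17), Lemma 4 and the bound (12) for $\tilde v$. If $\mathcal E(\Psi)>e_*+\frac1{100}$, it follows from Lemma 6 alone.

Finally, $\Psi^*$ has all the symmetries of $m$. Rotation by $2\pi/3$ about a zero of $m_i$ multiplies $\Psi_i^*$ by $\omega$, so $\Psi_i^*$ vanishes there. By elliptic estimates, $v$ and $Dv$ are $O(\varepsilon)$. Hence these zeros are simple and there are no others.

### F. Attractive and immiscible couplings

For $-1/2<\delta<0$,
$$F_\delta(\Psi)=\frac{F_0(\sqrt{1+2\delta}\,\Psi)}{1+2\delta}+\frac{|\delta|}2\sum_{i<j}\big(|\Psi_i|^2-|\Psi_j|^2\big)^2.$$
The minimizers are therefore the rescaled $\delta=0$ minimizers, at the same $\varepsilon$, whose three densities agree. Their three crystals coincide up to phases. This proves item 1 and completes the proof of the theorem. ∎

For $\delta>1$, consider a state whose components have common boundary phases, equal mean density $t$, and ratios $\langle|\Psi_i|^4\rangle/t^2<3/2$. The Haar average over $U\in U(3)$ of $\sum_i\langle|(U\Psi)_i|^4\rangle$ is
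$$\tfrac12\langle|\Psi|^4\rangle\ge\tfrac92t^2>\sum_i\langle|\Psi_i|^4\rangle.$$
This sum has a negative coefficient in (1), and all other terms are $U(3)$ invariant. So some $U$ lowers the energy, and the state is not a ground state. The colorful lattice has ratio $\theta_1+O(\varepsilon)<3/2$. The colorful phase therefore ends exactly at $\delta=1$, in agreement with the sharp change observed in [3].

## IV. Summary and discussion

We have shown that the colorful triangular lattice is the exact and unique periodic minimizer of the three-component Gross-Pitaevskii energy in the whole rectangle $0<\delta<1$, $0<\varepsilon\le\varepsilon_0$. No structural transition occurs there, in contrast to the two-component case. The decomposition (16) is what makes the threshold uniform: the part of the correction that breaks an enlarged symmetry vanishes at the same rate as the energy that opposes it.

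Nonperiodic states cannot have lower energy per area. If $\Psi$ and $D\Psi$ are bounded, we may cut $\Psi$ off near the boundary of a large square and continue it periodically, at a cost proportional to the perimeter. Applied to $\Psi^*$, the same construction shows that ground states on square tori of side $R$ have $\mathcal E-e_*=O(1/R)$. By (4), at fixed $\varepsilon$ and $\delta$ their defects occupy a fraction $O(1/R)$ of the area, even when the torus does not fit the crystal.

The result has two limitations. First, $\varepsilon_0$ comes from a compactness argument and is not explicit. We therefore make no claim about the value $\varepsilon\approx2.6$ at the trap center in the simulations of [3]. Second, we treat the homogeneous bulk and not the edge of a trapped cloud.

Several problems remain open. They include strong coupling, unequal couplings $g_{ij}$, the structure of the vortex sheets for $\delta>1$, and the dynamical non-Abelian gauge field of a color superconductor.
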